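\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
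\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hL}{\widehat{\mathfrak{L}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\dG}{\widehat{G}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ph}{\varphi}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\title{Rigidity of euphotic automorphic data from a dimension count}
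\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F70, 14D24, 22E57}
\keywords{Rigid automorphic data, Hecke eigensheaves, Higgs bundles, two-sided cells}

\begin{document}

\begin{abstract}
We remove the hypothesis on Hessenberg varieties from the construction of local systems by Jakob and Yun, and extend the construction to arbitrary depth. For a generic character it works as soon as the moduli stack of bundles has dimension zero, and this condition is necessary. The proof uses Higgs fields with a prescribed polar part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid automorphic data}
An automorphic datum for a group $G$ over $F=k(t)$, with $k$ finite, prescribes level groups and characters at finitely many places. If only finitely many $G$-bundles can support automorphic forms of this type, one expects the Hecke operators to produce $\dG$-local systems. This method started with \cite{HNY} and was developed in \cite{Yun14,Yun16}.

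A first test for such a datum is that its moduli stack of bundles should have dimension zero (see \cite{Yun22}). The real work comes afterwards, in showing that almost all bundles support nothing. For Kloosterman and epipelagic data this is done with stable vectors \cite{HNY,Yun16}. For hypergeometric and Airy data it is done by an analysis specific to each family \cite{KY,KXY,JKY}.

Jakob and Yun \cite{JY} introduced the larger class of euphotic data. In their main theorem the difficult step becomes a hypothesis: the Hessenberg varieties $Y_w$ attached to the non-open strata must be \emph{spectrally meager}. They verify it in one example of type $G_2$ and in the hyperspecial cases. For the potential examples in \cite[\S8]{JY} it is left open. In this paper we show that the dimension count is enough.

\subsection{The data}
We consider quadruples $(x,\psi,\chi,\bQ_0)$; details are in \S\ref{s:data}.
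\begin{itemize}
\item $x$ is a point of order dividing $m$ in an apartment of $G(F_\infty)$. Its parahoric $\bP_\infty$ has Levi factor $L$.
\item $\psi=\psi_1+\dots+\psi_n$ is a sum of commuting semisimple elements of the loop algebra, with $\psi_i$ homogeneous of depth $-i/m$ at $x$.
\item $\chi$ is a character of $T_\psi(k)$, where $T_\psi$ is a maximal torus in a Borel subgroup $B_\psi$ of the stabilizer $L_\psi$.
\item $\bQ_0$ is any parahoric subgroup of $G(F_0)$, with Levi factor $L_\bQ$.
\end{itemize}
The first three items define a subgroup $K\subset\bP_\infty$ with a character sheaf. We get an abelian category $\cP(\psi,\chi)$ of equivariant perverse sheaves and an integer
\[d=\dim\Bun_G(\bQ_0,K).\]

The pre-euphotic data of \cite{JY} are those where $n=1$, $x$ is a barycenter, and $\bQ_0$ lies in the parahoric opposite to $\bP_\infty$, so that it defines a parabolic $Q\subset L$. For them $K=B_\psi\bP_\infty^+$ and $d=\dim L/Q-\dim B_\psi$.

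We call $\chi$ \emph{generic} if it is nontrivial on the maximal split central torus of every proper Levi subgroup containing $C_G(T_\psi)$. Generic characters exist once $k$ is large.

\subsection{Main results}
Let $h$ be the Coxeter number and $p=\mathrm{char}(k)$. Throughout the paper we assume
\begin{equation}\label{p}
p>4nh,\qquad p\nmid m.
\end{equation}

\begin{theorem}[see Corollary \ref{c:finite}, Theorems \ref{th:eigen} and \ref{th:mono}]\label{th:main}
Let $G$ be split and almost simple. Suppose $d=0$ and $\chi$ is generic.
\begin{enumerate}
\item $\cP(\psi,\chi)$ has finitely many simple objects. They are clean extensions from an explicit open substack of finite type.
\item There are finitely many semisimple $\dG$-local systems $E_\sigma$ on $\GG_{m,\kbar}$ and a Hecke-stable decomposition $\cP^{ss}(\psi,\chi)=\bigoplus_\sigma\cP_\sigma$ of the semisimple objects. Each $\cP_\sigma$ is an $E_2$-module category under $\Rep(\Aut_{\dG}(E_\sigma))$, with action $\bullet$, and
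\begin{equation}\label{eigen}
\bT_V(\cA)\cong\bigoplus_E E\boxtimes\bigl([E_\sigma(V):E]\bullet\cA\bigr)
\qquad(V\in\Rep(\dG),\ \cA\in\cP_\sigma).
\end{equation}
Here $\bT_V$ is the Hecke operator, $E$ runs over irreducible local systems, and the bracket is the multiplicity space.
\item Each $E_\sigma$ is tame and unipotent at $0$. Its monodromy lies in the class attached by Lusztig to the two-sided cell of the longest element $w_\bQ$ of the Weyl group of $L_\bQ$.
\end{enumerate}
\end{theorem}

These are the three conclusions of \cite[Theorem 1.4.1]{JY}, with no hypothesis on Hessenberg varieties and in any depth. For the first two we determine the exact range of validity. It involves a weakening of genericity, which we call \emph{cuspidality} (Definition \ref{d:rel}).

\begin{theorem}[see Corollary \ref{c:finite} and Theorem \ref{th:eigen}]\label{th:sharp}
Let $G$ be quasi-split and suppose $\cP(\psi,\chi)\neq0$. Then $\cP(\psi,\chi)$ has finitely many simple objects if and only if $d=0$ and $\chi$ is cuspidal. In that case (1) and (2) hold, with $E_\sigma$ an equivariant local system on the cover of $\Gm$ which splits $G$.
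\end{theorem}

In particular, under \eqref{p} every euphotic datum of \cite{JY} has $d=0$ and $\chi$ cuspidal.

\subsection{The method}
A bundle supports a sheaf exactly when it carries a Higgs field with polar part $\psi$ and a fixed generic residue. Such Higgs bundles have no infinitesimal automorphisms, so they form a smooth family of dimension $2d$. It follows that the underlying bundles depend on $d$ parameters.

This way of counting parameters comes from Crawley-Boevey's work on quivers \cite{CB,CBV}. Jakob and Yun \cite{JY2} adapted it to indecomposable $G$-bundles with parahoric level structures, using Fourier transform on finite Lie algebras, and this is the closest earlier work to \S\ref{s:rel} and \S\ref{ss:count}. Here it is applied to wild level structures.

In \cite{JY} the exactness of Hecke operators rests on the sheaves being supported on the open strata. This fails in our generality, and we replace it by a bound on amplitudes. For the monodromy at $0$ we follow the strategy of \cite[\S4]{Yun16}, which uses Bezrukavnikov's theorem \cite{Bez}. The new step is to prove that the lower cells act by zero, which again comes from Higgs fields.

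\subsection{Examples}
All the potential examples of \cite[\S8]{JY}, including those of types $F_4$, $E_6$, $E_7$ and $E_8$, now produce local systems (\S\ref{ss:pot}). In \S\ref{ss:sp6} we give a datum for $\mathrm{Sp}_6$ which satisfies the open orbit condition of \cite{JY} but has a Hessenberg variety that is not spectrally meager. So that hypothesis is not automatic, and Theorem \ref{th:main} covers more data even when $n=1$. An example of depth $7/18$ for $E_7$ is in \S\ref{ss:E7}.

\subsection{Questions for further study}
Our bound \eqref{p} is stronger than the assumption on $p$ in \cite{JY}. We prove Theorem \ref{th:main}(3) for generic $\chi$, and not for every cuspidal $\chi$. We give only sufficient conditions for $\cP(\psi,\chi)\ne0$. The monodromy at $\infty$ and the cohomological rigidity of $E_\sigma$ are not treated.

\subsection{Notation and preliminaries}\label{ss:not}
Let $\GG$ be split and almost simple over $k$. Let $G$ be a quasi-split form over $\Gm$ as in \cite[\S1.7]{JY}, with maximal split torus $A$ and Iwahori--Weyl group $\widetilde W$. A root means a root of $A$. We enlarge $k$ freely and, except when counting points, work over $\kbar$. Fix a nontrivial additive character $\psi_k$ of $k$. Sheaves have $\overline{\mathbb Q}_\ell$-coefficients.

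We use three consequences of \eqref{p}. The Killing form $\kappa$ is nondegenerate. For every set $\Psi$ of roots, $X^*(A)/\ZZ\Psi$ has no $p$-torsion. Finally, there is an $\Aut(\GG)$-equivariant isomorphism $\exp$ from the nilpotent variety to the unipotent variety \cite{BDP}, such that $s\mapsto\exp(s\eta)$ is a one-parameter subgroup with tangent vector $\eta$ and
\begin{equation}\label{Adexp}
\Ad(\exp\eta)=\sum_{j\le 2h-2}(\ad\eta)^j/j!.
\end{equation}

\section{Euphotic data of arbitrary depth}\label{s:data}
In this section we define the level group at $\infty$ and put Higgs fields there into a normal form.

\subsection{Polar parts}
\subsubsection{Gradings}
Let $\fL$ and $\hL$ be the Lie algebras of $G(\kbar[t,t^{-1}])$ and $G(F_\infty)$. We view the affine roots, including the imaginary ones and $0$, as affine functions on the apartment of $A$. Multiplication by $t^{-1}$ adds $1$ to an affine root. A point $y$ defines a parahoric at $\infty$ by the condition $\alpha(y)\ge0$, and one at $0$ by $\alpha(y)\le0$. Let $x_\bQ$ be a point defining $\bQ_0$.

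Fix $x$ with $\alpha(x)\in\frac1m\ZZ$ for all $\alpha$. Let $\fL_j$ be the sum of the affine root spaces with $\alpha(x)=j/m$. Put $u^m=t^{-1}$. There is an action of $\mu_m$ on $\GG$ and an identification
\[G(F_\infty)=\GG\bigl(\kbar(\!(u)\!)\bigr)^{\mu_m}\]
under which $j$ is the degree in $u$, and $\bP_\infty$ is the neutral component of $\GG(\kbar[\![u]\!])^{\mu_m}$; see \cite[\S4]{RY}. Let $\bP_{>j}$ be the congruence subgroup modulo $u^{j+1}$, so $\bP_\infty^+=\bP_{>0}$. Let $\pair{a,b}$ be the constant term of $\kappa(a,b)\in F_\infty$. This form pairs $\fL_j$ perfectly with $\fL_{-j}$.

\subsubsection{Centralizers}
Let $\psi_i\in\fL_{-i}$, for $1\le i\le n$, be commuting semisimple elements and let $\psi=\sum\psi_i$. Setting $u=1$, let $M_i\subset\GG$ be the centralizer of $\psi_{i+1},\dots,\psi_n$. This gives $\mu_m$-stable Levi subgroups $M_0\subset\dots\subset M_n=\GG$.

There is a graded orthogonal decomposition $\fL=\fL^0\oplus\dots\oplus\fL^n$ in which $\fL^{\le i}$ is the twisted loop algebra of $M_i$. The operator $\ad\psi_i$ is invertible on $\fL^i$, and $[\fL^j,\fL^i]\subset\fL^i$ for $j<i$.

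The group $L_\psi^\circ$ has Lie algebra $\fL^0_0$. Choose a Borel subgroup $B_\psi=T_\psi N_\psi$ of it. After conjugating by $L$ we may assume $T_\psi\subset A$.

The centralizer of $T_\psi$ in $M_0$ is $\mu_m$-stable, and the neutral component of its fixed points is the central torus $T_\psi$. An automorphism of a nontrivial connected semisimple group has infinitely many fixed points \cite{St}. Hence this centralizer is a maximal torus of $\GG$. It defines a maximal torus $S\subset G_{F_\infty}$ whose maximal split subtorus is $T_\psi$. Its Lie algebra $\fs\subset\hL$ contains $\psi$, and $\fs_0=\ft_\psi$.

\subsection{The level group}
\subsubsection{}
The following construction is modeled on that of Yu \cite{Yu}. For even $i\ge2$, choose a $B_\psi$-stable Lagrangian $\fj_i\subset\fL^i_{i/2}$ for the symplectic form $\pair{\psi_i,[a,b]}$. It exists by Borel's fixed point theorem. For odd $i$ put $\fj_i=0$. Let
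\[\fk^i=\fj_i\oplus\hL^i_{>i/2},\qquad
\fk^+=\hL^0_{>0}\oplus\fk^1\oplus\dots\oplus\fk^n.\]
Comparing degrees shows that $\fk^+$ is a $B_\psi$-stable subalgebra containing $\hL_{>n}$, and that $\pair{\psi,[\fk^+,\fk^+]}=0$.

Since $p>n$, the truncated exponential identifies $\hL_{>0}/\hL_{>n}$ with $\bP_{>0}/\bP_{>n}$, and the Campbell--Hausdorff formula holds. Let $K^+\subset\bP_{>0}$ be the preimage of $\exp\fk^+$. Put
\[K=B_\psi\ltimes K^+,\qquad \fk=\Lie K.\]
The map $g\mapsto\pair{\psi,\log g}$ on $K^+$ extends to a homomorphism $\psi:K\to\GG_a$ trivial on $B_\psi$. Let $\cK$ be the tensor product of the pullbacks to $K$ of the Artin--Schreier sheaf on $\GG_a$ and the Kummer sheaf $\cK_\chi$ on $T_\psi$.

Let $\Bun=\Bun_G(\bQ_0,\bP_{>n})$. We write $\cD(\psi,\chi)$ for the derived category of $(K/\bP_{>n},\cK)$-equivariant complexes on $\Bun$, and $\cP(\psi,\chi)$ for its perverse heart.

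\begin{lemma}\label{l:d}
Let $\Irr(\psi)=\frac1m\sum_{i=1}^n i\,(\dim M_i-\dim M_{i-1})$. Then
\[2d=\Irr(\psi)-\dim L_\bQ-\dim T_\psi.\]
\end{lemma}
\begin{proof}
With opposite Iwahori levels at $0$ and $\infty$, the stack of bundles has dimension $-\dim A$. Hence $\dim\Bun_G(\bQ_0,\bP_\infty)=-\frac12(\dim L+\dim L_\bQ)$.

For $i\ge1$, the function $j\mapsto\dim\fL^i_j$ is even and has periods $i$ and $m$. So the codimension of $\fk^i$ in $\hL^i_{\ge0}$ is
\[\tfrac12\sum_{j=0}^i\dim\fL^i_j=\tfrac12\dim\fL_0^i+\tfrac{i}{2m}(\dim M_i-\dim M_{i-1}).\]
Adding $\dim L_\psi/B_\psi$ gives $2\dim\bP_\infty/K=\dim L-\dim T_\psi+\Irr(\psi)$.
\end{proof}

\subsection{Generic parameters}
\subsubsection{}\label{sss:Z}
For a subtorus $T\subset A$ and a set $\Psi$ of roots, let $T^\Psi$ be the common kernel of $\Psi$ on $T$. The center of $C_G(T_\psi)$ lies in $S$, so its maximal split torus is $T_\psi$. Thus $T_\psi=(A^{\Psi_0})^\circ$, where $\Psi_0$ is the set of roots trivial on $T_\psi$. By \S\ref{ss:not}, every $T_\psi^\Psi$ is smooth.

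Let $\cZ$ be the finite set of nontrivial tori of the form $(T_\psi^\Psi)^\circ$. These are the maximal split central tori of the proper Levi subgroups containing $C_G(T_\psi)$. So $\chi$ is generic if and only if $\cK_\chi$ is nontrivial on each member of $\cZ$.

Fix $\xi\in\ft_\psi$ whose coordinates in a basis of $X_*(T_\psi)$ are linearly independent over $\FF_p$. The form on $\ft_\psi$ is nondegenerate and $\FF_p$-rational, so
\begin{equation}\label{xi}
\pair{\xi,\eta}\ne0\quad\text{for all }0\ne\eta\in X_*(T_\psi)\otimes\FF_p.
\end{equation}
Also, a root which is nontrivial on $T_\psi$ is nonzero on $\xi$, because its kernel is smooth.

\begin{lemma}\label{l:normal}
Every $\ph\in\psi+\xi+\fk^\perp$ is $K$-conjugate to an element of $\psi+\xi+\fs_{>0}$. In particular $\ph$ is regular semisimple.
\end{lemma}
\begin{proof}
On $\fk$, the form $\psi+\xi$ factors through the differential of $K\to\GG_a\times T_\psi$. So the coset is $K$-stable. We have
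\[\fk^\perp=\fn_\psi\oplus\hL^0_{>0}\oplus\bigoplus_{i\ge1}[\psi_i,\fk^i].\]

Suppose $\ph\in\hL^{\le i}$ with $i\ge1$. The lowest term of its $\hL^i$-component is $[\psi_i,a]$, where $a\in\fk^i$ has some degree $j>0$. Conjugate by an element of $K^+\cap M_i(\kbar[\![u]\!])$ with leading term $a$. This fixes $\psi_{i+1},\dots,\psi_n$, and changes $\ph$ by $[a,\psi_i]$ and terms of degree $>j-i$. Repeating this and passing to the limit moves $\ph$ into $\hL^{\le i-1}$.

By descending induction we reach $\psi+\xi+\fn_\psi+\hL^0_{>0}$. Now $\ad\xi$ is invertible on $\hL^0/\fs$. Conjugating by $N_\psi$, and then degree by degree inside $M_0(\kbar[\![u]\!])$, moves $\ph$ into $\psi+\xi+\fs_{>0}$.

A root of $S$ is either nonzero on some $\psi_i$, or is a root of $M_0$ and is nonzero on $\xi$. This gives regularity.
\end{proof}

\section{Relevant bundles}\label{s:rel}
In this section we find all data for which only finitely many bundles support sheaves.

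\subsection{Automorphism groups}
\subsubsection{}
Let $\Gamma=G(\kbar[t,t^{-1}])\cap\bQ_0$ and $\fq=\Lie\Gamma$. The annihilator of $\fq$ is the span $\fq^+$ of the affine root spaces with $\alpha(x_\bQ)<0$, and $\fq/\fq^+=\Lie L_\bQ$. The points of $\Bun_G(\bQ_0,K)$ are the double cosets in $K\backslash G(F_\infty)/\Gamma$. For the bundle $\cE$ represented by $g$,
\[\Aut(\cE)=K\cap g\Gamma g^{-1},\qquad \fa:=\Lie\Aut(\cE)=\fk\cap\Ad(g)\fq.\]

By the Birkhoff decomposition \cite[\S3.2]{JY}, we may take $g=b\dot w$ with $b\in\bP_\infty$ and $w\in\widetilde W$. We then say that $\cE$ lies in the stratum of $w$. The group $H_w=\bP_\infty\cap\dot w\Gamma\dot w^{-1}$ is smooth and connected with maximal torus $A$, and $\Aut(\cE)\subset bH_wb^{-1}$.

Let $\fa^u$ be the kernel of $\fa\to\ft_\psi$. It is the set of nilpotent elements of $\fa$. Let $T_\cE$ be the image of $\Aut(\cE)^\circ$ in $T_\psi$. The next lemma is a wild analogue of a result in \cite{JY2}.

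\begin{lemma}\label{l:aut}
The group $\Aut(\cE)$ is smooth, and $\Aut(\cE)^\circ\cong T_\cE\ltimes\exp(\fa^u)$. The torus $T_\cE$ is trivial or belongs to $\cZ$. For $\eta\in\fa^u$ we have $\psi(\exp\eta)=\pair{\psi,\eta}$.
\end{lemma}
\begin{proof}
Let $\eta\in\fa^u$. The parahoric $\bQ_0$ is, like $\bP_\infty$, the neutral component of the fixed points in an arc group of $\GG$. Since $\exp$ is an equivariant morphism, $\exp(s\eta)$ lies in $g\Gamma g^{-1}$ and in $\bP_\infty$. We show that it lies in $K$.

Let $\eta_0\in\fn_\psi$ be the degree zero part of $\eta$. Then $\exp(s\eta_0)\in N_\psi$, by equivariance and \eqref{Adexp}. Put $\delta(s)=\exp(s\eta)\exp(-s\eta_0)\in\bP_{>0}$, and let $\beta(s)=\log\delta(s)$ modulo $\hL_{>n}$. By \eqref{Adexp}, $\beta$ is a polynomial in $s$ of degree at most $n(4h-4)<p$, and $\beta(0)=0$. Modulo $\hL_{>n}$ we have
\[\sum_{j=0}^{n-1}\frac{(-\ad\beta)^j}{(j+1)!}\,\beta'=\delta^{-1}\delta'=\Ad(\exp s\eta_0)(\eta-\eta_0)\in\fk^+.\]
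By induction on the degree in $u$, this shows that $\beta'$, and hence $\beta$, lies in $\fk^+$. Pairing with $\psi$ gives $\pair{\psi,\beta'}=\pair{\psi,\eta}$. So $\exp(s\eta)\in K$ and $\psi(\exp s\eta)=s\pair{\psi,\eta}$.

The kernel of $\Aut(\cE)\to T_\psi$ has Lie algebra $\fa^u$ and contains $\exp(\fa^u)$. It is therefore smooth, with neutral component $\exp(\fa^u)$.

Next let $D\subset\Aut(\cE)$ be a nontrivial torus or a copy of $\mu_p$. Changing $g$ by an element of $K$, we may assume $D\subset T_\psi$. Let $\Psi$ be the set of roots trivial on $D$. By \S\ref{sss:Z}, $D$ lies in $Z=(T_\psi^\Psi)^\circ\in\cZ$, and $C_G(D)^\circ=C_G(Z)$.

The group $D$ also lies in a maximal torus $A'$ of $bH_wb^{-1}$. This is a $G(F_\infty)$-conjugate of $A$, so it defines a maximal split torus of $C_G(Z)_{F_\infty}$. Hence $Z\subset A'$, and so $Z\subset\Aut(\cE)$.

Taking $D$ to be a maximal torus proves the claim on $T_\cE$. Taking $D=\mu_p$ shows that every $\eta\in\fa$ with $\eta^{[p]}=\eta$ is tangent to a torus of $\Aut(\cE)$. Such elements span $\fa/\fa^u$. Hence $\fa/\fa^u=\Lie T_\cE$, and $\Aut(\cE)$ is smooth.
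\end{proof}

\begin{defn}\label{d:rel}
As in \cite{Yun14}, $\cE$ is \emph{relevant} if $\cK$ is trivial on $\Aut(\cE)^\circ$. By Lemma \ref{l:aut}, this means that $\pair{\psi,\fa}=0$ and $\cK_\chi$ is trivial on $T_\cE$. We call $\chi$ \emph{cuspidal} for $(x,\psi,\bQ_0)$ if $T_\cE=1$ for every relevant $\cE$.
\end{defn}

By Lemma \ref{l:aut}, a generic $\chi$ is cuspidal for every $\bQ_0$.

\subsection{Higgs fields}
\begin{defn}
Let $\nu\in\Lie L_\bQ\subset\fq$ be nilpotent. A \emph{Higgs field on $\cE$ with residue $\nu$} is an element
\[\ph\in(\psi+\xi+\fk^\perp)\cap\Ad(g)(\nu+\fq^+).\]
If no residue is mentioned, we mean $\nu=0$.
\end{defn}

Since $\fa^\perp=\fk^\perp+\Ad(g)\fq^+$, such a field exists if and only if
\begin{equation}\label{exist}
\psi+\xi-\Ad(g)\nu\in\fa^\perp.
\end{equation}

\begin{lemma}\label{l:higgs}
\begin{enumerate}
\item $\cE$ has a Higgs field if and only if $\pair{\psi,\fa}=0$ and $T_\cE=1$. For cuspidal $\chi$, this says that $\cE$ is relevant.
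\item No nonzero $\eta\in\fa$ commutes with a Higgs field with nilpotent residue.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $\psi+\xi$ equals $\psi$ on $\fa^u$ and equals $\xi$ on $\Lie T_\cE$. Apply \eqref{exist} and \eqref{xi}.

(2) By Lemma \ref{l:normal}, the centralizer of $\ph$ in $\fa$ is a finite-dimensional restricted subalgebra consisting of semisimple elements. If it is nonzero, it contains $\eta\ne0$ with $\eta^{[p]}=\eta$. The differential of $\psi$ kills $\eta$, and the image of $\eta$ in $\ft_\psi$ is a nonzero $\FF_p$-rational vector. So $\pair{\ph,\eta}\ne0$ by \eqref{xi}.

On the other hand, $\Ad(g^{-1})\ph$ is topologically nilpotent at $0$. It commutes with $\Ad(g^{-1})\eta$, whose adjoint eigenvalues lie in $\FF_p$. Hence $\kappa(\ph,\eta)\in t\kbar[t]$ has constant term zero, a contradiction.
\end{proof}

\subsubsection{}\label{sss:small}
Call $w\in\widetilde W$ \emph{small} if $\alpha(wx_\bQ-x)<n/m$ for all simple roots $\alpha$ of a positive system for which $wx_\bQ-x$ is dominant. There are finitely many small $w$. Let $\Bun^{sm}\subset\Bun$ be the smallest open substack containing their strata. It is of finite type.

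\begin{lemma}\label{l:small}
If a bundle in the stratum of $w$ has a Higgs field $\ph$, then $w$ is small.
\end{lemma}
\begin{proof}
The element $\ph'=\Ad(b^{-1})\ph$ lies in $\hL_{\ge-n}\cap\Ad(\dot w)\fq^+$. So the linear part of every affine root occurring in $\ph'$ takes a value $<n/m$ on $wx_\bQ-x$.

Suppose $\alpha(wx_\bQ-x)\ge n/m$ for a simple root $\alpha$. Then no positive root involving $\alpha$ occurs, and $\ph'\in\Lie P$ for a proper parabolic $P\supset A$. Let $M\supset A$ be its Levi factor, let $\lambda$ be a primitive cocharacter of $A$ central in $M$, and put $z=d\lambda(1)\ne0$. Since $z\in\Ad(\dot w)\fq$, we have $\pair{z,\ph'}=0$.

By Lemma \ref{l:normal}, $\ph'=\Ad(c)\gamma$ with $c\in G(F_\infty)$ and $\gamma\in\psi+\xi+\fs_{>0}$. As $\gamma$ is regular semisimple, $cSc^{-1}\subset P$. Choose $c'\in P(F_\infty)c$ with $c'Sc'^{-1}\subset M$. Then $c'^{-1}\lambda c'$ is a cocharacter of $S$ defined over $F_\infty$, hence a cocharacter of $T_\psi$. So $z'=\Ad(c'^{-1})z$ is a nonzero element of $X_*(T_\psi)\otimes\FF_p$.

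The linear form $\kappa(z,\cdot)$ on $\Lie P$ is $P$-invariant. Therefore
\[0=\pair{z,\ph'}=\pair{z',\gamma}=\pair{z',\xi},\]
which contradicts \eqref{xi}.
\end{proof}

\subsection{Counting parameters}
\begin{prop}\label{p:dim}
\begin{enumerate}
\item Suppose some bundle has a Higgs field. Then $d\ge0$, and the set of such bundles is finite if and only if $d=0$.
\item Suppose some bundle has a Higgs field with nilpotent residue $\nu$. Then $2d+\dim\Ad(L_\bQ)\nu\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose a finite type open substack $\mathcal U\subset\Bun_G(\bQ_0,K)$ containing the small strata. For large $N$, its preimage $Y$ in $\Bun_G(\bQ_0,\bP_{>N})$ is a smooth algebraic space. Put $K_N=K/\bP_{>N}$, so that $\dim Y=d+\dim K_N$.

The cotangent space of $Y$ at $g$ is $\Ad(g)\fq^+\cap\hL_{\ge-N}$. The moment map $\mu:T^*Y\to(\Lie K_N)^*$ is restriction of linear forms. So $\mu^{-1}(\psi+\xi)$ is the space of Higgs fields on points of $Y$.

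The cokernel of $d\mu$ at a point is dual to the Lie algebra of its stabilizer, which vanishes on this fiber by Lemma \ref{l:higgs}(2). The fiber is therefore smooth of pure dimension $2\dim Y-\dim K_N=\dim Y+d$.

Let $Y_j\subset Y$ be the constructible set of points which have a Higgs field and satisfy $\dim\fa=j$. The Higgs fields at a point of $Y_j$ form an affine space of dimension $d+j$. Hence $\max_j(\dim Y_j+j)=\dim Y$, where $j$ runs over the indices with $Y_j\ne\varnothing$. The orbits in $Y_j$ have dimension $\dim K_N-j$, by Lemma \ref{l:aut}. Thus
\[\max_j\bigl(\dim Y_j-\text{dimension of an orbit in }Y_j\bigr)=d.\]
Together with Lemma \ref{l:small}, this proves (1).

(2) Enlarge $\mathcal U$ to contain the given bundle. Let $Y^+\to Y$ be the $L_\bQ$-torsor of $\bQ_0^+$-level structures. Higgs fields with residue $\nu$ form a fiber of the moment map for $K_N\times L_\bQ$ on $T^*Y^+$. Lemma \ref{l:higgs}(2) applies again. So this fiber is smooth of dimension
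\[2\dim Y^+-\dim K_N-\dim L_\bQ=2d+\dim K_N+\dim L_\bQ,\]
and $K_N\times C_{L_\bQ}(\nu)$ acts on it with finite stabilizers. Comparing dimensions gives (2).
\end{proof}

\begin{theorem}\label{th:rel}
Suppose there is a relevant bundle. Then there are finitely many if and only if $d=0$ and $\chi$ is cuspidal. In that case they all lie in small strata.
\end{theorem}
\begin{proof}
For cuspidal $\chi$, this follows from Lemma \ref{l:higgs}(1), Lemma \ref{l:small} and Proposition \ref{p:dim}(1).

Otherwise some relevant $\cE$ has $T_\cE\ne1$. Choose $g$ so that $T_\cE\subset g\Gamma g^{-1}$, and choose a nontrivial cocharacter $\lambda$ of $T_\cE$. Let $\cE_j$ be represented by $\lambda(t)^jg$, and let $\fa_j=\Lie\Aut(\cE_j)$.

The torus $T_\cE$ lies in $\Aut(\cE_j)$, and the weight zero part of $\fa_j$ equals that of $\fa$. Both $\psi$ and the projection to $\ft_\psi$ kill the other weight spaces. So $\pair{\psi,\fa_j}=0$ and $T_{\cE_j}=T_\cE$, and $\cE_j$ is relevant.

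On the part of $\hL$ of $\lambda$-weight $c<0$, the lattice $\Ad(g)\fq$ gets multiplied by $t^{cj}$. By Riemann--Roch, $\dim\fa_j\to\infty$ as $j\to\infty$. So the $\cE_j$ fall into infinitely many isomorphism classes.
\end{proof}

\section{Hecke eigencategory and local systems}\label{s:hecke}
In this section we prove Theorem \ref{th:sharp}, and with it parts (1) and (2) of Theorem \ref{th:main}.

\subsection{Automorphic sheaves}
Stalks and costalks of objects of $\cD(\psi,\chi)$ vanish at irrelevant points. The orbit over a relevant point carries a finite nonzero number of irreducible equivariant local systems. They correspond to irreducible projective representations of $\pi_0\Aut(\cE)$ with a fixed cocycle \cite[Appendix A]{Yun14}. They have finite monodromy, so their intermediate extensions are pure. Theorem \ref{th:rel} now gives the following.

\begin{cor}\label{c:finite}
Suppose $\cP(\psi,\chi)\ne0$. Then it has finitely many simple objects if and only if $d=0$ and $\chi$ is cuspidal. In that case every object is a clean extension from $\Bun^{sm}$.
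\end{cor}

For the rest of this section, $d=0$ and $\chi$ is cuspidal.

\subsection{Exactness of Hecke operators}
Let $v$ be a point of $\Gm$, or let $v=0$. Let $\cH_v$ be the category of perverse sheaves with finite-dimensional support on the local Hecke stack at $v$. For $v\ne0$ this is the Satake category. For $v=0$ the stack is $\bQ_0\backslash G(F_0)/\bQ_0$. An object $\cC\in\cH_v$ acts on $\cD(\psi,\chi)$ by a functor $\cC*(-)$. The dual object $\cC^\vee$ gives both adjoints.

\begin{prop}\label{p:exact}
Suppose that for all semisimple $\cC,\cC'\in\cH_v$ there is a semisimple $\cC''\in\cH_v$ with $\cC*(\cC'*\cA)\cong\cC''*\cA$ for all simple $\cA\in\cP(\psi,\chi)$. Then every object of $\cH_v$ acts by a t-exact functor.
\end{prop}
\begin{proof}
We first find a constant $c$ such that
\begin{equation}\label{bound}
\cC*\cA\in{}^p\cD^{\ge-c}\quad\text{for all $\cC\in\cH_v$ and all simple $\cA$.}
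\end{equation}
Put $\overline K=K/\bP_{>n}$. Lift each of the finitely many relevant bundles $\cE$ to $\Bun$, and let $i_\cE:\overline K\to\Bun$ be the orbit map. Since $\Aut(\cE)^\circ$ is unipotent, $i_{\cE!}\cK$ is a shift of the extension by zero of a local system on the orbit. Every irreducible equivariant local system is a summand of it. So each simple $\cA$ is built, by finitely many cones, from shifts of summands of the $i_{\cE!}\cK$. It suffices to bound from below the degrees of the stalks of $\cC*i_{\cE!}\cK$ at relevant points $\cE'$.

Such a stalk is $H_c^*(X,\cF)$, where $X$ classifies isomorphisms between $\cE$ and $\cE'$ away from $v$, with pole at $v$ bounded by the support of $\cC$. In a faithful representation, the entries of such an isomorphism lie in finite-dimensional spaces. So $X$ is affine.

Up to a fixed shift and a twist by $\cK$, the complex $\cF$ is the pullback of a perverse sheaf on the global Hecke stack. The pullback is along a base change of the morphism $(i_\cE,\cE'):\overline K\to\Bun\times\Bun$, which does not depend on $\cC$. Locally in the smooth topology, this morphism is a regular embedding followed by a smooth map. So the perverse degrees of $\cF$ are bounded below independently of $\cC$. Artin's vanishing theorem gives \eqref{bound}.

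Now let $\cC$ be semisimple. Adding its dual, we may assume $\cC\cong\cC^\vee$. By the decomposition theorem, $\cC*\cA$ is a sum of shifts of simple objects. By relative hard Lefschetz, $\cA'[j]$ and $\cA'[-j]$ occur in it equally often.

Let $j\ge0$ be the largest shift occurring for any simple $\cA$, and say $\cA'[j]$ occurs in $\cC*\cA$. By adjunction, $\Hom(\cC*\cA',\cA[-j])\ne0$. Since $\cC*\cA'\in{}^p\cD^{\le j}$, the object $\cA[-j]$ occurs in $\cC*\cA'$, and therefore so does $\cA[j]$. Thus $\cA[2rj]$ occurs after applying $\cC$ to $\cA$ a total of $2r$ times.

By the hypothesis and \eqref{bound}, $2rj\le c$ for all $r$. So $j=0$. The general case follows by d\'evissage in $\cC$ and $\cA$.
\end{proof}

\subsection{Eigen local systems}
\begin{theorem}\label{th:eigen}
If $d=0$ and $\chi$ is cuspidal, then Theorem \ref{th:main}(2) holds. For nonsplit $G$, the $E_\sigma$ are equivariant $\dG$-local systems on the splitting cover of $\Gm$.
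\end{theorem}
\begin{proof}
Let $\cA$ be simple. The complex $\bT_V(\cA)$ is semisimple by the decomposition theorem. It is universally locally acyclic over $\Gm$ \cite[Lemma 4.4.6]{Yun14}.

A simple equivariant perverse sheaf on the product of a variety with $\Bun$ is an external product. This is proved in \cite[Lemma 4.1.2(2)]{JY}, using only that finitely many orbits are relevant. Hence
\begin{equation}\label{matrix}
\bT_V(\cA)\cong\bigoplus_{\cA'\ \mathrm{simple}}E(V)_{\cA,\cA'}\boxtimes\cA',
\end{equation}
where each $E(V)_{\cA,\cA'}$ is a sum of shifted semisimple local systems. The Satake category is closed under convolution, so Proposition \ref{p:exact} shows that there are no shifts.

The rest is formal, as in \cite[Proposition 4.1.4 and \S4.2]{JY}. By adjunction and fusion, the constituents of the $E(V)_{\cA,\cA'}$ generate a semisimple Tannakian category $\mathcal T$. The Hecke operators make $\cP^{ss}(\psi,\chi)$ a factorizable $\Rep(\dG)$-module category with coefficients in $\mathcal T$.

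By \cite[Corollary A.4.2]{JY}, any such module category with finitely many simple objects is a direct sum indexed by finitely many tensor functors $E_\sigma:\Rep(\dG)\to\mathcal T$. The summand $\cP_\sigma$ is inflated from an $E_2$-action of $\Rep(\Aut^\otimes(E_\sigma))$, which gives \eqref{eigen}. The equivariant version is \cite[Remark A.4.3]{JY}.
\end{proof}

\section{Local monodromy at $0$}\label{s:mono}
In this section $G$ is split, $d=0$ and $\chi$ is generic. Fix an Iwahori subgroup $\bI\subset\bQ_0$ containing $A$. Let $\ba$ be Lusztig's $a$-function. Call $z\in\widetilde W$ \emph{low} if $\ba(z)>\ell(w_\bQ)$. The main task is to show that low elements act by zero.

\subsection{Small representations}
\subsubsection{}
Let $\bR\supset\bI$ be a parahoric, with Levi factor $L_\bR$, Weyl group $W_\bR$ and flag variety $\Fl$. For nilpotent $\nu\in\Lie L_\bR$, let $\Fl_\nu$ be the Springer fiber. The results of \S\ref{s:rel} apply with $\bR$ in place of $\bQ_0$, and
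\[\dim\Bun_G(\bR,K)=\ell(w_\bQ)-\dim\Fl.\]
The orbit of $\nu$ has dimension $2\dim\Fl-2\dim\Fl_\nu$. So Proposition \ref{p:dim}(2) says:
\begin{equation}\label{res}
\text{if $\nu$ is the residue of a Higgs field of level $\bR$, then }\dim\Fl_\nu\le\ell(w_\bQ).
\end{equation}

\subsubsection{Characters}\label{sss:char}
Take $k$ large. For an irreducible representation $\tau$ of $W_\bR$, let $R_\tau$ be the corresponding almost character of $L_\bR(k)$. Let $r_\tau$ be its analogue on $(\Lie L_\bR)(k)$, the trace function of the $\tau$-part of the Grothendieck--Springer sheaf. Both are the constant function $1$ for trivial $\tau$. We use the following known facts.

\begin{enumerate}
\item[(a)] Let $s\in A(k)$ and $\sigma\in(\Lie A)(k)$, with connected centralizers $C$ and $C'$ in $L_\bR$. Let $\eta$ and $\eta'$ be nilpotent elements of $(\Lie C)(k)$ and $(\Lie C')(k)$. Then
\[R_\tau(s\exp\eta)=r^C_{\tau|W_C}(\eta),\qquad r_\tau(\sigma+\eta')=r^{C'}_{\tau|W_{C'}}(\eta'),\]
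where the superscript indicates the group. These are the two character formulas, together with the description of Green functions by Springer fibers \cite{Lu90,Let}.
\item[(b)] The Fourier transform of $r_\tau$ is supported on the closure of the Springer orbit of $\tau\otimes\sgn$, normalized so that $\sgn$ has the zero orbit \cite{Let}. That orbit lies in the closure of the orbit of the special member of the same family \cite[Proposition 2.2]{GM}. So every $\nu$ in the support has $\dim\Fl_\nu\ge\ba(\tau\otimes\sgn)$.
\item[(c)] $R_\tau$ involves only unipotent characters in the family of $\tau$ \cite[Theorem 4.23]{Lu84}. The unipotent part of the regular character is $\sum_\tau R_\tau(1)R_\tau$.
\end{enumerate}

Call $\tau$ \emph{low} if $\ba(\tau\otimes\sgn)>\ell(w_\bQ)$. The low $\tau$ form a union of families. Put
\[\Theta=\sum_{\tau\text{ low}}R_\tau(1)R_\tau,\qquad\theta=\sum_{\tau\text{ low}}R_\tau(1)r_\tau.\]
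By (c), $\Theta=\sum\rho(1)\rho$, summed over the unipotent characters $\rho$ in these families. So $\Theta$ is a true character. It is rational valued, and it contains the principal series character $\rho_\tau$ for every low $\tau$.

\subsection{A count over finite fields}\label{ss:count}
Let $\Delta\subset T_\psi$ be the finite group generated by those $T_\psi^\Psi$ which are finite. Take $k$ so large that $\xi$ and all points of $\Delta$ are rational, and every character of $\Delta$ extends to a generic character of $T_\psi(k)$. The last condition holds for all large $k$, since the proportion of nongeneric characters tends to $0$.

\begin{lemma}\label{l:count}
Let $\cE\in\Bun_G(\bR,K)(k)$ and $H=\Aut(\cE)^\circ$. Let $\ev:H\to L_\bR$ be evaluation at $0$. Then $\Theta\circ\ev$ does not contain the character $(\psi_k\circ\psi)\chi$ of $H(k)$.
\end{lemma}
\begin{proof}
Write $H=T\ltimes U$ as in Lemma \ref{l:aut}. Changing the representative $g$, we may assume $T=T_\cE\subset T_\psi$ and $\ev(T)\subset A$. Put $\ft=\Lie T$. For $s\in T(k)$ and $\sigma\in\ft(k)$, define
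\begin{align*}
f(s)&=\frac1{|\fa^u(k)|}\sum_{\eta\in\fa^u(k)}\Theta(\ev(s\exp\eta))\,\psi_k(-\pair{\psi,\eta}),\\
f'(\sigma)&=\frac1{|\fa^u(k)|}\sum_{\eta\in\fa^u(k)}\theta(\ev(\sigma+\eta))\,\psi_k(-\pair{\psi,\eta}).
\end{align*}

The semisimple part of each element of $sU(k)$ is $U(k)$-conjugate to $s$. So $f(s)$ is unchanged if $\fa^u$ is replaced by the centralizer of $s$ in $\fa^u$, both in the sum and in the normalizing factor. The same holds for $f'(\sigma)$.

The nonzero weights of $T$ on $\fa^u$ and on $\Lie L_\bR$ are restrictions of roots. By \S\ref{sss:char}(a), $f(s)$ and $f'(\sigma)$ are therefore given by one and the same function of the set of roots which kill $s$, respectively $\sigma$. M\"obius inversion on sets of roots gives numbers $c_\Psi$ such that
\[f=\sum_\Psi c_\Psi\mathbf 1_{T^\Psi(k)},\qquad f'=\sum_\Psi c_\Psi\mathbf 1_{(\Lie T^\Psi)(k)}.\]
Each $T^\Psi$ is smooth. Either it is a subgroup of $\Delta$, or its neutral component belongs to $\cZ$.

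Let $\chi'$ be any generic character. Its sum over $T^\Psi(k)$ vanishes when $\dim T^\Psi>0$. So the multiplicity of $(\psi_k\circ\psi)\chi'$ in $\Theta\circ\ev$ is
\[\frac1{|T(k)|}\sum_{T^\Psi\text{ finite}}c_\Psi\sum_{s\in T^\Psi}\chi'(s)^{-1}.\]
This is nonnegative and depends only on $\chi'|_\Delta$. Its average over all characters of $\Delta$ is $c/|T(k)|$, where $c=\sum_{T^\Psi\text{ finite}}c_\Psi$. It thus suffices to show that $c=0$.

By \eqref{xi}, the character $\psi_k(\pair{\xi,\cdot})$ is nontrivial on $(\Lie T^\Psi)(k)$ when $\dim T^\Psi>0$. Hence
\[\frac{c}{|\ft(k)|}=\frac1{|\fa(k)|}\sum_{\eta\in\fa(k)}\theta(\ev\eta)\,\psi_k(-\pair{\psi+\xi,\eta}).\]
By \S\ref{sss:char}(b), $\theta$ is a linear combination of characters $\psi_k(\pair{\nu,\cdot})$, with $\nu$ nilpotent and $\dim\Fl_\nu>\ell(w_\bQ)$. If $c\ne0$, then one such $\nu$ satisfies
\[\pair{\nu,\ev\eta}=\pair{\psi+\xi,\eta}\quad\text{for all }\eta\in\fa.\]
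By \eqref{exist}, $\cE$ then has a Higgs field with residue $\nu$. This contradicts \eqref{res}.
\end{proof}

\begin{prop}\label{p:low}
Let $\cF$ be a pure $(K,\cK)$-equivariant complex on $\Bun_G(\bI,\bP_{>n})$. For low $z$, the intersection complex $\IC_z$ on the affine flag variety satisfies $\IC_z*\cF=0$.
\end{prop}
\begin{proof}
Every two-sided cell of the affine Weyl group meets some $W_\bR$ \cite[Theorem 4.8]{Lu89}. If $z_0$ lies in the cell of $z$, then a shift of $\IC_z$ is a summand of some $\IC_y*\IC_{z_0}*\IC_{y'}$. Convolution preserves purity, so we may assume $z\in W_\bR$.

Restrict the trace function of $\cF$ to the fiber $\Fl(k)$ over a point $\cE\in\Bun_G(\bR,K)(k)$. It is an eigenfunction of $H(k)$, with the character in Lemma \ref{l:count} or its inverse. As a module for $L_\bR(k)$ and its Hecke algebra, the space of functions on $\Fl(k)$ is $\bigoplus_\tau\rho_\tau\otimes\tau_q$, where $\tau_q$ is the deformation of $\tau$. By the lemma, our function has no component with $\tau$ low.

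The sheaf $\IC_z$ acts through a multiple of the Kazhdan--Lusztig element $C'_z$. This element kills $\tau_q$ unless $\ba(\tau\otimes\sgn)\ge\ba(z)$ \cite[Chapter 5]{Lu84}. So the trace function of $\IC_z*\cF$ vanishes, over $k$ and over all its finite extensions. A pure complex with this property is zero.
\end{proof}

\subsection{The unipotent class}
\begin{theorem}\label{th:mono}
Theorem \ref{th:main}(3) holds.
\end{theorem}
\begin{proof}
The simple objects $\cC_z$ of $\cH_0$ are indexed by the elements $z$ which are longest in their double coset under the Weyl group of $L_\bQ$. Up to shift, $\cC_z$ pulls back to $\IC_z$. By Proposition \ref{p:low}, the low $\cC_z$ act by zero on $\cP(\psi,\chi)$.

We use the standard properties of cells \cite[Chapters 14--15]{Lu03}. The element $w_\bQ$ is a Duflo involution with $\ba(w_\bQ)=\ell(w_\bQ)$. If $z$ as above is not low, then $\ba(z)=\ell(w_\bQ)$ and $z$ lies in the left cell of $w_\bQ$. In that case $\cC_{z^{-1}}*\cC_z$ contains the unit object as a summand, so $\cC_z*\cA\ne0$ for every simple $\cA$.

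In terms of the structure constants of the Kazhdan--Lusztig basis, the graded multiplicity of $\cC_z$ in $\cC_y*\cC_{y'}$ is $h_{y,y',z}/h_{w_\bQ,w_\bQ,w_\bQ}$. This is symmetric and has degree at most $\ba(z)-\ell(w_\bQ)$. So it is constant when $z$ is not low. Hence Proposition \ref{p:exact} applies at $v=0$.

Fix a simple $\cA\in\cP_\sigma$. We have shown that
\[\Phi:\cH_0\to\cP(\psi,\chi),\qquad\cC\mapsto\cC*\cA\]
is exact, and that the simple objects it kills are precisely the low ones. So $\Phi$ kills a morphism if and only if the image of that morphism has only low constituents.

Let $Z(V)$ be Gaitsgory's central sheaf \cite{Gai}, and let $Z_\bQ(V)\in\cH_0$ be its direct image. The inertia group at $0$ acts on it tamely and unipotently. Let $\mathfrak M$ be the action of a generator. Up to shift, the pullback of $Z_\bQ(V)$ to the affine flag variety is $Z(V)*\IC_{w_\bQ}$.

Let $\mathbf u\in\dG$ lie in the class attached to the cell of $w_\bQ$. By \cite[Theorems 1 and 2]{Bez}, the subquotients of the $Z(V)*\IC_{w_\bQ}$, taken modulo lower cells, form the category of representations of a subgroup of $\dG$ centralizing $\mathbf u$. Under this equivalence $Z(V)*\IC_{w_\bQ}$ goes to $V$ and $\mathfrak M$ goes to $\mathbf u$. Therefore, for every $j$,
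\begin{equation}\label{order}
\Phi\bigl((\mathfrak M-1)^j\bigr)=0\iff(\mathbf u-1)^j=0\text{ on }V.
\end{equation}

Nearby cycles commute with proper direct image and smooth pullback. As in \cite[\S4]{Yun16}, it follows that the nearby cycles of $\bT_V(\cA)$ at $0$ are $\Phi(Z_\bQ(V))$, compatibly with inertia. By \eqref{matrix}, the inertia group acts tamely and unipotently on $\bigoplus_{\cA'}E(V)_{\cA,\cA'}$, with order of unipotence given by \eqref{order}.

This semisimple local system has the same irreducible constituents as $E_\sigma(V)$. Indeed, in \eqref{eigen} a nonzero representation $V'$ of $\Aut_{\dG}(E_\sigma)$ has $V'\bullet\cA\ne0$, because $V'^\vee\otimes V'$ contains the unit. So $E_\sigma$ is tame and unipotent at $0$, and its monodromy has the same order of unipotence as $\mathbf u$ on every $V$.

On the irreducible representation of highest weight $\lambda$, the order of unipotence of $\mathbf u$ is $1+\pair{\lambda,\gamma_{\mathbf u}}$, where $\gamma_{\mathbf u}$ is its dominant Dynkin cocharacter. These numbers determine $\gamma_{\mathbf u}$, and hence the conjugacy class.
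\end{proof}

\section{Examples}\label{s:ex}
In this section we give data with $d=0$ and $\cP(\psi,\chi)\ne0$.

\subsection{Spherical flag varieties}\label{ss:pot}
\begin{cor}\label{c:open}
Let $(\bP_\infty,\psi,\chi,\bQ_0)$ be a pre-euphotic datum, with $p>4h$, $p\nmid m$ and $\chi$ generic. Suppose $B_\psi$ has an open orbit on $L/Q$ with finite stabilizers. Then $\cP(\psi,\chi)\ne0$ and parts (1) and (2) of Theorem \ref{th:main} hold. If $G$ is split, so does part (3).
\end{cor}
\begin{proof}
The stratum of $w=1$ in $\Bun_G(\bQ_0,K)$ is the open substack $[B_\psi\backslash L/Q]$. So $d=0$, and the open orbit is a relevant point.
\end{proof}

This open orbit condition is the one checked for the potential examples in \cite[\S8]{JY}. All of them therefore give local systems for generic $\chi$. The corollary also applies to the hyperspecial lists in \cite[\S6]{JY}, without the analysis of Hessenberg varieties in \cite[\S7]{JY}.

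\subsection{An example in type $C_3$}\label{ss:sp6}
Let $G=\mathrm{Sp}_6$, with simple affine roots $1-2e_1$, $e_1-e_2$, $e_2-e_3$ and $2e_3$. Take the barycenter $x=(\frac13,\frac13,0)$, so $m=3$. The standard representation is a sum of planes $V_1\oplus V_0\oplus V_{-1}$, and $L=\mathrm{GL}(V_1)\times\mathrm{Sp}(V_0)$. We have
\[\fL_{-1}=\Hom(V_1,V_0)\oplus\mathrm{Sym}^2V_1.\]

Let $\psi=(f,b)$, with $f$ invertible and $b$ nondegenerate. Then $\psi^3$ acts on each plane by an invertible traceless map, so $\psi$ is semisimple. Its stabilizer is $L_\psi=\mathrm{SO}(b)\cong\Gm$.

Take $x_\bQ=(\frac25,\frac15,0)$. Then $L/Q=\PP(V_1)$, on which $L_\psi$ has an open orbit with stabilizer $\{\pm1\}$. Corollary \ref{c:open} applies for every nontrivial $\chi$.

Now let $w$ be the reflection in $e_2-e_3$, so $wx_\bQ=(\frac25,0,\frac15)$. Its stratum is not open. In the notation of \cite[\S3.2]{JY}, $Q_w$ is a Borel subgroup of $L$. The only affine root with $\alpha(x)=\frac13$ and $\alpha(wx_\bQ)\le0$ is $e_2-e_3$. So the Hessenberg variety $Y_w\subset\PP(V_1)\times\PP(V_0)$ is the graph of $f$.

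A general point of $Y_w$ has finite stabilizer in $L_\psi$. Thus $Y_w$ is not spectrally meager, and the datum is not euphotic in the sense of \cite{JY} for any $\chi$. That point is a relevant bundle outside the open stratum.

\subsection{An example of higher depth}\label{ss:E7}
Let $G$ be split of type $E_7$, and let $x$ be the barycenter of the fundamental alcove $C$. Take $m=h=18$ and $n=7$.

Regular elements of order $h$ in the adjoint group are all conjugate, and $7$ is prime to $h$. Hence the affine roots $\beta$ with $\beta(x)=-7/18$ are eight in number, and their linear parts form an extended system of simple roots. The simplex on which they are all negative is carried to $7C$ by a symmetry of the affine root system.

Let $\psi=\psi_7$ have a nonzero component on each of these root spaces. It is regular semisimple, $T_\psi=1$ and $\Irr(\psi)=49$.

Take a general point at which the simple roots of a Levi subsystem of type $A_6$ all equal $1$. Only the roots of this subsystem take integer values there, and none of the values is divisible by $7$. Reflecting in the walls of the dilated alcoves moves the point into the interior of $7C$. So the simplex above contains a point $x_\bQ$ with $L_\bQ$ of type $A_6$.

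Then $\dim L_\bQ=49$, so $d=0$ by Lemma \ref{l:d}. Since $\psi\in\fq^+$, it is a Higgs field on the bundle $g=1$, and so $\cP(\psi,1)\ne0$. Theorem \ref{th:main} gives $E_7$-local systems on $\Gm$ for $p>504$. We expect, but do not prove, that they are $\ell$-adic counterparts of the rigid Coxeter connection of slope $7/18$ in \cite{KS}.

\end{document}
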